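\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition of the Class $\mathcal I_d$}
\newcommand{\AED}{\mathrm{AED}}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\begin{center}
{\Large\bf Testing Homogeneity: Four Measurements per Curve\\[3pt] Suffice for Independent Components}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Equality of the laws of two random functions cannot be tested in general from a bounded number of measurements per curve. We show that it can be tested under a standard model for non-Gaussian functional data, and we find exactly how many measurements are needed. Let each curve be an arbitrary Gaussian process plus a series of independent components. The series may be infinite, and its basis is unknown and need not be orthogonal. Then four measurements per curve are sufficient, and three are not. If the components form independent blocks of size at most $d$, the exact threshold is $\max(d,2)+2$. The measurement errors may have unknown and different laws in the two samples. Adding measurements from each sample to the other gives a permutation test that is valid in finite samples for all such laws. Combined with a comparison of means, it is consistent against every alternative in the model. For sub-Gaussian independent components it attains the minimax separation rate in Wasserstein distance, which we show to be $(\log\log n/\log n)^{1/2}$. No better rate is possible even for the marginal distributions.
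\end{abstract}

\noindent KEY WORDS: Energy distance; Identifiability; Independent components; Longitudinal data; Measurement errors; Minimax testing.

\section{Introduction}

Whether two samples of curves come from the same distribution is a basic question of functional data analysis. For random functions $X$ and $Y$ on $[0,1]$, the problem is to test
\begin{equation}\label{eq:hyp}
H_0: X=^d Y \qquad\text{versus}\qquad H_A: X\neq^d Y.
\end{equation}
Many tests are available when the curves are observed completely or on a dense grid; see \citet{HVK}, \citet{Jiang}, \citet{WD} and the recent comparison by \citet{TWang}. In longitudinal studies a subject usually contributes only a few noisy measurements. Means and covariances can still be estimated from such data \citep{YMW}, but individual curves and their principal component scores cannot. This limits methods that compare imputed scores, such as that of \citet{PSG}.

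\citet{ZW} identified two obstacles. The first is the shortage of measurements. It led them to replace \eqref{eq:hyp} by marginal homogeneity, which asks only that $X(t)=^dY(t)$ for almost every $t$ and ignores all dependence over time. The second is measurement error. Their test needs the errors to have the same law in both samples, or to belong to a parametric family within which the two laws can be equalized by adding simulated noise.

In this paper we overcome both obstacles for random functions of the form
\begin{equation}\label{eq:model}
X(t)=G(t)+\sum_{k\ge1}F_k(t)^{\top}\xi_k .
\end{equation}
Here $G$ is a Gaussian process and the $\xi_k$ are independent random vectors of dimension at most $d$. Every ingredient is unknown and may differ between the samples. The case $d=1$ contains Karhunen--Lo\`eve expansions with independent scores, a common model for non-Gaussian curves \citep{DH,DMY}. We prove three results.

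\begin{enumerate}
\item The marginals of dimension $K_d=\max(d,2)+2$ determine the law of $X$ within the model, and those of dimension $K_d-1$ do not (Theorem \ref{thm:id}). The threshold does not depend on the number of components.
\item Using measurements from each sample as added noise for the other makes the two samples exchangeable under $H_0$, whatever the two error laws are. The resulting test of \eqref{eq:hyp} is consistent with $K_d$ measurements per curve (Theorems \ref{thm:aed} and \ref{thm:perm}, Corollary \ref{cor:iff}).
\item For $d=1$ the test is minimax rate optimal in the Wasserstein distance between the full laws (Theorems \ref{thm:stab} and \ref{thm:rate}). This requires no eigengap and no lower bound on the non-Gaussianity of the components.
\end{enumerate}

Model \eqref{eq:model} is an infinite-dimensional form of independent component and independent subspace analysis \citep{Comon,Theis}. Functional versions, such as those of \citet{Virta} and \citet{Vidal}, work with whole curves. \citet{SR} and \citet{BR} recover many independent components from few linear combinations, with coefficients that are known or identified separately. Our proofs borrow three ideas from this area: derivatives of the log characteristic function away from the origin \citep{Yeredor}, uniqueness of three-way tensor decompositions \citep{LRA}, and the description of direct sums of forms by idempotents \citep{Harrison}. The new difficulty is that only those entries of the cumulant tensors with few distinct indices can be observed.

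Identification under unknown errors from replicated measurements goes back to \citet{Kot}, and \citet{LLS} use deconvolution to test homogeneity for scalar data. The closest work is that of \citet{GLL} and \citet{CGL}. They cancel unknown errors by cross-multiplying joint and marginal characteristic functions, and they obtain powers of $\log\log n/\log n$ as rates for finite-dimensional density estimation. Our augmentation performs a cancellation of this kind on the data themselves, which is what yields exchangeability. It is also a nonparametric counterpart of the error augmentation of \citet{ZW}.

Section \ref{sec:main} presents the test and its theory. Section \ref{sec:ex} gives examples, including those that show the threshold to be sharp. Section \ref{sec:con} concludes, and the remaining proofs are in Section \ref{sec:tec}.

\section{Testing Full Homogeneity}\label{sec:main}

A subject in the first sample has a curve $X_i=^dX$ and provides the pairs $(T_{ij},x_{ij})$. A subject in the second has a curve $Y_i=^dY$ and provides $(T_{ij},y_{ij})$. The measurements are
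\[
x_{ij}=X_i(T_{ij})+e_{ij},\qquad y_{ij}=Y_i(T_{ij})+e_{ij},\qquad j=1,\dots,N_i .
\]
The numbers $N_i$ are treated as fixed. We write $\|\cdot\|$ for the $L^2$ norm, $|\cdot|$ for the Euclidean norm and $|\xi|_m=(E|\xi|^m)^{1/m}$. Throughout, $L\ge1$ is a constant.

\begin{assumption}\label{ass:1}\
\begin{itemize}
\item[A.1] The times $T_{ij}$ of both samples are i.i.d.\ copies of a variable $T$ with an unknown density $g\ge1/L$ on $[0,1]$.
\item[A.2] The errors are copies of $e_1$ in the first sample and of $e_2$ in the second. Both have mean zero and variance at most $L^2$.
\item[A.3] All curves, times and errors are mutually independent.
\item[A.4] The process $X$ is measurable and mean-square continuous, and $\sup_tE\exp(|X(t)|/L)\le2$. The same holds for $Y$.
\end{itemize}
\end{assumption}

The errors may be skewed or discrete, and their characteristic functions may vanish on intervals.

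\subsection{Identification Theory}

\begin{definition}
A process $X$ satisfying A.4 belongs to $\mathcal I_d$ if it has a representation \eqref{eq:model}, with finitely or countably many terms, such that the following hold for some $L$.
\begin{itemize}
\item[B.1] $G$ is a Gaussian process with an arbitrary mean, and $G,\xi_1,\xi_2,\dots$ are independent. Each $\xi_k$ has dimension at most $d$ and mean zero, and $|\xi_k|_m\le m$ for all $m\ge1$.
\item[B.2] Each $F_k$ is continuous, and $\sup_t\{EG(t)^2+\sum_k|F_k(t)|^2\}\le L^2$.
\item[B.3] The coordinates of $F_k$ are linearly independent and span a space $A_k\subset L^2[0,1]$. There are linear projections $P_k$ of $L^2[0,1]$ onto $A_k$, of norm at most $L$, with $P_kA_l=\{0\}$ for $l\ne k$.
\end{itemize}
\end{definition}

Condition B.1 asks for uniformly sub-exponential scores, the scale being carried by $F_k$. Condition B.3 keeps the angle between each block and the span of the others away from zero. It holds for orthogonal bases, for Riesz bases and for all finite linearly independent systems. It places no restriction on $G$.

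We say that $X$ and $Y$ have the same \emph{$K$-point marginals} if $(X(t_j))_{j\le K}=^d(Y(t_j))_{j\le K}$ for all $t\in[0,1]^K$.

\begin{theorem}\label{thm:id}
Let $d\ge1$ and $K_d=\max(d,2)+2$.
\begin{itemize}
\item[(i)] If $X,Y\in\mathcal I_d$ have the same $K_d$-point marginals, then $X=^dY$.
\item[(ii)] There are $X,Y\in\mathcal I_d$ with infinitely differentiable paths and the same $(K_d-1)$-point marginals, such that $X\neq^dY$.
\end{itemize}
\end{theorem}

The representation \eqref{eq:model} need not be unique, and the theorem concerns only the law of $X$. Since $K_d\to\infty$, part (ii) also shows that some structural assumption is unavoidable.

\subsection{Handling of Unknown Measurement Errors}

Fix $K\ge2$. In each sample, choose $n$ subjects with at least $K$ measurements as \emph{recipients}, and $nK$ other subjects as \emph{donors}. A donor needs only one measurement. If each sample has $N$ subjects with at least $K$ measurements, one may take $n=\lfloor N/(K+1)\rfloor$.

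Number the recipients $1,\dots,n$ in the first sample and $n+1,\dots,2n$ in the second. To each of the first $K$ measurements of a recipient, add the first measurement of a donor from the \emph{other} sample, using every donor once. Denoting the donated values by $x^*_{ij}$ and $y^*_{ij}$, we obtain the vectors
\[
\mathbf w_i=\begin{cases}(T_{i1},\dots,T_{iK},\ x_{i1}+y^*_{i1},\dots,x_{iK}+y^*_{iK}),& i\le n,\\
(T_{i1},\dots,T_{iK},\ y_{i1}+x^*_{i1},\dots,y_{iK}+x^*_{iK}),& i>n.\end{cases}
\]
Every augmented measurement contains one copy of $e_1$ and one copy of $e_2$. The donors' times are discarded, so no times have to be matched.

Define the \emph{augmented energy distance}
\[
\AED=2E|\mathbf w_1-\mathbf w_{n+1}|-E|\mathbf w_1-\mathbf w_2|-E|\mathbf w_{n+1}-\mathbf w_{n+2}|,
\]
and put $\bar c=EX(T)-EY(T)$. Let $\kappa^X_m(t_1,\dots,t_m)$ be the joint cumulant of $X(t_1),\dots,X(t_m)$. The next theorem shows that the only difference between $K$-point marginals hidden by the augmentation is a constant shift.

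\begin{theorem}\label{thm:aed}
Let Assumption \ref{ass:1} hold and let $K\ge2$.
\begin{itemize}
\item[(i)] $\AED=0$ if and only if $X$ and $Y+\bar c$ have the same $K$-point marginals.
\item[(ii)] Suppose also that, for some $\beta\in(0,1]$, both processes satisfy
\begin{equation}\label{eq:holder}
E|X(s)-X(t)|^2\le L^2|s-t|^{2\beta},\qquad s,t\in[0,1].
\end{equation}
Then there are $C_0,\theta>0$, depending only on $K,L,\beta$, such that
\[
|\kappa_m^X(t)-\kappa_m^{Y+\bar c}(t)|\le m!\,C_0^m\,\AED^{\theta}
\]
for all $m\ge1$ and all $t\in[0,1]^m$ with at most $K$ distinct coordinates.
\end{itemize}
\end{theorem}

\subsection{Validity of the Test and Minimax Power}

Let $s_i=1$ for $i\le n$ and $s_i=-1$ for $i>n$. The empirical version of $\AED$ is
\[
\AED_n=-\frac1{n^2}\sum_{i,j=1}^{2n}s_is_j|\mathbf w_i-\mathbf w_j| .
\]
Fix a level $\alpha\in(0,1)$ and an integer $S\ge1/\alpha$. Recompute the statistic after $S-1$ independent uniform permutations of the $\mathbf w_i$, call the results $\AED_n^{(l)}$, and set
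\[
\widehat p=\frac1S\Big(1+\#\{l:\AED_n^{(l)}\ge\AED_n\}\Big),\qquad
\widehat c=\frac1n\sum_{i=1}^n(x_{i1}-y_{n+i,1}).
\]
The test is
\begin{equation}\label{eq:test}
\text{reject $H_0$ if }\ \widehat p\le\alpha\ \text{ or }\ |\widehat c|>n^{-1/4}.
\end{equation}
It uses no bandwidth and no estimate of the basis or of the error laws.

\begin{theorem}\label{thm:perm}
Let Assumption \ref{ass:1} hold. There is a constant $C=C(K,L)$ such that the following hold for every $n\ge2$.
\begin{itemize}
\item[(i)] Under $H_0$ we have $P(\widehat p\le\alpha)\le\alpha$, and the test \eqref{eq:test} has level at most $\alpha+Cn^{-1/2}$.
\item[(ii)] If $\AED>0$, then $P(\widehat p>\alpha)\le CS/(n\,\AED)$. If $|\bar c|\ge2n^{-1/4}$, then $P(|\widehat c|\le n^{-1/4})\le Cn^{-1/2}$.
\end{itemize}
\end{theorem}

Theorems \ref{thm:aed} and \ref{thm:perm} do not use model \eqref{eq:model}. The test therefore keeps its level when the model is wrong, and it still detects every difference between $K$-point marginals. Within the model, Theorem \ref{thm:id} turns this into a complete answer.

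\begin{corollary}\label{cor:iff}
Suppose that every subject has $K$ measurements and that Assumption \ref{ass:1} holds. A test of \eqref{eq:hyp} with asymptotic level $\alpha$, consistent against all alternatives with $X,Y\in\mathcal I_d$, exists if and only if $K\ge\max(d,2)+2$. In that case \eqref{eq:test} is such a test.
\end{corollary}

We next determine how small a difference can be detected uniformly. We measure it by the Wasserstein distance
\[
\W(X,Y)=\inf\,(E\|X-Y\|^2)^{1/2},
\]
where the infimum is over all couplings. The same symbol is used for real random variables.

\begin{assumption}\label{ass:2}
The processes $X$ and $Y$ belong to $\mathcal I_1$ with the constant $L$ and satisfy \eqref{eq:holder}. For some $\gamma\in[0,1)$ and $q\in(0,2)$, the representation of each satisfies
\[
|\xi_k|_m\le m^\gamma\quad\text{for all }k,m\ge1,\qquad \sum_k\|F_k\|^q\le L .
\]
\end{assumption}

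The value $\gamma=0$ corresponds to bounded scores and $\gamma=1/2$ to sub-Gaussian scores. The following result is a quantitative form of Theorem \ref{thm:id}.

\begin{theorem}\label{thm:stab}
Let Assumption \ref{ass:2} hold. Suppose that $|\kappa^X_m(t)-\kappa^Y_m(t)|\le m!\,C_0^m\varepsilon$ for all $m\ge1$ and all $t\in[0,1]^m$ with at most four distinct coordinates. If $0<\varepsilon\le\varepsilon_0$, then
\[
\W(X,Y)\le C\Big(\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}\Big)^{1-\gamma}.
\]
The positive constants $C$ and $\varepsilon_0$ depend only on $C_0,L,\beta,\gamma,q$.
\end{theorem}

\begin{theorem}\label{thm:rate}
Fix $K\ge4$ and let $\rho_n=(\log\log n/\log n)^{1-\gamma}$. Consider all models that satisfy Assumptions \ref{ass:1} and \ref{ass:2} with given constants. There are $C_1,c_1>0$ with the following properties.
\begin{itemize}
\item[(i)] The test \eqref{eq:test} has power $1-O(n^{-1/2})$, uniformly over the models with $\W(X,Y)\ge C_1\rho_n$.
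\item[(ii)] Let $\gamma\le1/2$. Take any tests based on $O(n)$ subjects, each with a bounded number of measurements. Their minimal power over the models with $\W(X,Y)\ge c_1\rho_n$ exceeds their size by at most $o(1)$. This remains true if both samples have the same, suitably chosen, known error law. For $\gamma<1/2$ that law may be $N(0,1)$.
\end{itemize}
\end{theorem}

\begin{remark}
The curves used for (ii) are constant in $t$. The lower bound therefore also holds for the marginal distance $(\int\W(X(t),Y(t))^2dt)^{1/2}$. In this minimax sense, testing the full law is no harder than testing the marginals, and the logarithmic rate is already present in one-dimensional deconvolution. It is a worst-case rate: by Theorem \ref{thm:perm}(ii), the test detects every sequence of alternatives with $\sqrt{\AED}\gg n^{-1/2}$.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}
Let $X$ be mean-square continuous with independent principal component scores, which are uniformly sub-exponential after standardization. Then $X\in\mathcal I_1$. Indeed, $G$ is the mean function, B.2 follows from Mercer's theorem, and the $P_k$ are orthogonal projections. The processes simulated by \citet{ZW} also belong to $\mathcal I_1$, including the one with the non-orthogonal basis $t^2,\sqrt{1-t^4}$. A Gaussian process plus a random intercept and slope, with any joint law having exponential tails, belongs to $\mathcal I_2$. Four measurements suffice in all these cases.
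\end{example}

\begin{example}[Proof of Theorem \ref{thm:id}(ii)]
Let $Z\sim N(0,1)$. Choose an even function $u$ with $|u|\le1$, $Eu(Z)=Eu(Z)Z^2=0$ and $Eu(Z)Z^4\ne0$. Let $\xi_1,\dots,\xi_4$ be i.i.d.\ vectors in $\R^d$ with density $1+\prod_{i\le d}u(z_i)$ relative to the standard normal law. Consider the orthogonal vectors
\[
h_1=(1,1,1,1),\quad h_2=(1,1,-1,-1),\quad h_3=(1,-1,1,-1),\quad h_4=(1,-1,-1,1).
\]
Form the $d\times4$ array $X_{ia}=\sum_kh_k(a)\xi_{ki}$. Let $(Y_{ia})$ be the same array with the sign of entry $(1,4)$ reversed. Take smooth nonzero functions $b_{ia}$ with disjoint supports, and put
\[
X(t)=\sum_{i,a}X_{ia}b_{ia}(t),\qquad Y(t)=\sum_{i,a}Y_{ia}b_{ia}(t).
\]
After rescaling the $\xi_k$ to meet B.1, we see that $X,Y\in\mathcal I_d$. Each time point reveals at most one entry. It therefore suffices to show that the joint law of any $K_d-1$ entries of $(X_{ia})$ is invariant under all sign changes, and that the two arrays differ in law.

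The law of $(X_{ia})$ has two symmetries. Any row may be negated, because $u$ is even. Any two columns may be negated together, because this permutes $h_1,\dots,h_4$ up to sign.

If $d=1$, every sign change of three entries extends to an even number of sign changes, which proves the invariance. Now let $d\ge2$ and select at most $d+1$ entries. If some row is missed, the selected entries are i.i.d.\ $N(0,4)$, since any $d-1$ coordinates of $\xi_k$ are independent standard normals. Otherwise each row contains one selected entry, except that one row may contain two. The second symmetry adjusts the relative sign of those two entries, and the first adjusts the sign of each row. This again proves the invariance.

A mixed moment of $\xi_k$ equals its Gaussian value unless every exponent is at least $4$. Hence the cumulant of $\xi_k$ of order $(4,\dots,4)$ is $v=\{Eu(Z)Z^4\}^d\ne0$. Consider the joint cumulant of $X_{11},X_{12},X_{13},X_{14}$ and four copies of each $X_{i1}$, $i\ge2$. It equals $v\sum_k\prod_ah_k(a)=4v$. For $Y$ it equals $-4v$, so $X\ne^dY$. \qed
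\end{example}

\section{Conclusion}\label{sec:con}

For curves of the form \eqref{eq:model}, the number of measurements needed to test homogeneity is governed by the size of the dependent blocks, even when there are infinitely many blocks. Unknown and unequal error laws do not raise this number. For sub-Gaussian independent components, they also do not worsen the minimax rate relative to the least favorable known error law.

Several questions remain. We have found the minimax rate only for $d=1$ and $\gamma\le1/2$. Exchangeability requires a common design density and errors whose law does not change with time. Finally, setting donors aside costs a constant factor in sample size, and we have not studied the finite-sample power numerically.

\section{Technical Details}\label{sec:tec}

\subsection{Proof of Theorem \ref{thm:id}(i)}

Since $\mathcal I_1\subset\mathcal I_2$ and $K_1=K_2$, we may assume that $d\ge2$. The following lemma separates two blocks by means of $d$ time points.

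\begin{lemma}\label{lem:sep}
Let $d\ge2$, let $V,V'$ be real vector spaces of dimension at most $d$, and let the family $\{(y_t,y'_t)\}$ span $V\oplus V'$. Call $(y,y')$ sparse if it is a linear combination of at most $d$ members of the family. Let $p=D\Phi$ be the derivative of a vector-valued homogeneous polynomial $\Phi$ of degree at least two on $V$. Let $p'$ be a homogeneous polynomial map of positive degree on $V'$. If $p(y)=p'(y')$ for all sparse $(y,y')$, then $p$ and $p'$ vanish identically.
\end{lemma}

\begin{proof}
For a polynomial map $h$, the set $N(h)=\{v:h(\cdot+v)=h\}$ is a linear subspace. Let $e(h)$ be its codimension.

\emph{Step 1.} Let $h$ and $h'$ be any homogeneous polynomial maps of positive degree with $h(y)=h'(y')$ at all sparse pairs. We show that both vanish if $e(h)<d$.

Pass to the quotients $V/N(h)$ and $V'/N(h')$, whose direct sum is still spanned by the family. Call an index set $I$ a basis if $(y_t)_{t\in I}$ is a basis of the first quotient. Define the linear map $\Lambda_I$ by $\Lambda_Iy_t=y'_t$ for $t\in I$. Then $h=h'\circ\Lambda_I$, so $\Lambda_I$ is injective and $e(h)\le e(h')$. By symmetry, $e(h)=e(h')$, each $\Lambda_I$ is bijective, and the two quotients have the same bases $I$. These facts also hold when $e(h)=d$.

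Now let $e(h)<d$ and put $z_t=y'_t-\Lambda_Iy_t$. For all $y$ and all $v\in\R$, the pair
\[
(y,\Lambda_Iy+vz_t)=v(y_t,y_t')+\big(y-vy_t,\Lambda_I(y-vy_t)\big)
\]
is sparse. Hence $h'(\Lambda_Iy+vz_t)=h(y)=h'(\Lambda_Iy)$. Since $\Lambda_I$ is onto, $z_t=0$ in the quotient. The spanning family thus lies in the graph of $\Lambda_I$, which forces both quotients to be trivial. So $h$ and $h'$ are constant, and they vanish by homogeneity.

\emph{Step 2.} It remains to exclude the case $e(p)=d$, in which $N(p)$ and $N(p')$ are trivial. Let $I$ and $I'$ be bases that differ in one index, and put $H=\Lambda_I^{-1}\Lambda_{I'}$. Then $p\circ H=p$ and $H$ fixes a hyperplane pointwise.

Suppose that $H$ is not the identity. Then $Hy=y+\lambda(y)a$ for a vector $a\ne0$ and a linear form $\lambda\ne0$. The derivative of $\Phi\circ H$ in direction $c$ is $p(Hy)Hc=\partial_{Hc}\Phi(y)$. Symmetry of the second derivatives of $\Phi\circ H$ gives $\partial_b\partial_{Hc}\Phi=\partial_c\partial_{Hb}\Phi$, that is,
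\[
\lambda(c)\,\partial_b\partial_a\Phi=\lambda(b)\,\partial_c\partial_a\Phi\qquad\text{for all }b,c\in V.
\]
Thus $h(y)=p(y)a=\partial_a\Phi(y)$ is invariant along $\ker\lambda$, which is nontrivial because $d\ge2$. Step 1, applied with $h'(y')=p'(y')a$, gives $\partial_a\Phi=0$. Then $a\in N(p)$, a contradiction.

Hence $\Lambda_I=\Lambda_{I'}$. Any two bases are linked by single exchanges, so all $\Lambda_I$ equal one map $\Lambda$. Every index with $y_t\ne0$ or $y_t'\ne0$ belongs to a basis. The whole family therefore lies in the graph of $\Lambda$ and cannot span $V\oplus V'$. This contradiction completes the proof.
\end{proof}

Denote the objects in the representation of $Y$ by $G',F'_j,\xi'_j$, and its spaces and projections by $B_j,Q_j$. The means and covariances of $X$ and $Y$ agree. Fix $m\ge3$ and write $c=\kappa_m^X$ and $c'=\kappa_m^Y$.

For each $t$, the series \eqref{eq:model} converges in $m$th mean by the Marcinkiewicz--Zygmund inequality. Therefore $c=\sum_kc_k$ and $c'=\sum_jc'_j$. Here the symmetric tensors $c_k\in A_k^{\otimes m}$ and $c'_j\in B_j^{\otimes m}$ are the cumulant functions of the individual terms. We have $|c_k(t)|\le C_m\prod_i|F_k(t_i)|$, and likewise for $c'_j$. By B.2, both series converge boundedly at every point and absolutely in $L^2([0,1]^m)$.

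A superscript $(i)$ will mean that an operator acts on the $i$th variable. The projections have finite rank and continuous range. They can thus be applied term by term, and they commute with operations on the other variables.

\emph{Step 1: the projections of $X$ split each block of $Y$.} Call a linear combination $x$ of at most $d$ point evaluations sparse. Let $M(x)$, $M'(x)$ and $M'_j(x)$ be the functions of two variables obtained by applying $x$ to each of the last $m-2$ variables of $c$, $c'$ and $c'_j$. For sparse $x$ at most $d+2$ time points are involved, so $M(x)=M'(x)$.

Fix $k$ and write $P=P_k$. Since $P^{(1)}c=c_k=P^{(2)}c$, we get $P^{(1)}M'(x)=P^{(2)}M'(x)$ for sparse $x$. Applying $Q_l^{(2)}$ gives
\begin{equation}\label{eq:split}
P^{(1)}M'_l(x)=\sum_j(Q_lP)^{(2)}M'_j(x).
\end{equation}
Applying also $Q_j^{(1)}$, for $j\ne l$, gives
\begin{equation}\label{eq:two}
(Q_jP)^{(1)}M'_l(x)=(Q_lP)^{(2)}M'_j(x).
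\end{equation}
The left side of \eqref{eq:two} depends only on the restriction $y\in B_l^*$ of $x$, and the right side only on its restriction $y'\in B_j^*$. Viewed as a linear map from $B_l^*$ to $B_j$, the left side is the derivative of
\[
\Phi(y)=(m-1)^{-1}Q_jP\,c'_l[\,\cdot\,,y,\dots,y].
\]
Point evaluations span $B_l^*\oplus B_j^*$, because $B_l\cap B_j=\{0\}$. By Lemma \ref{lem:sep}, both sides of \eqref{eq:two} vanish.

Only the term $j=l$ remains in \eqref{eq:split}, so
\[
P^{(1)}M'_l(x)=(Q_lP)^{(2)}M_l'(x)\in B_l\otimes B_l .
\]
By the symmetry of $M'_l(x)$, the function $P^{(2)}M'_l(x)$ also lies in $B_l\otimes B_l$. The factor $Q_l$ can therefore be dropped, and $P^{(1)}M'_l(x)=P^{(2)}M'_l(x)$. As $\dim B_l\le d$, every functional on $B_l$ is the restriction of a sparse $x$. Polarization now gives $P^{(1)}c'_l=P^{(2)}c'_l$. By symmetry, $P^{(i)}c'_l$ does not depend on $i$. Since $P^2=P$, it follows that
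\[
c_{kl}:=P_k^{(1)}c'_l=P_k^{(1)}\cdots P_k^{(m)}c'_l .
\]
This tensor is symmetric, and it lies in $A_k$ in its first variable and in $B_l$ in its second. Hence $c_{kl}\in(A_k\cap B_l)^{\otimes m}$.

\emph{Step 2: both cumulants are sums of the same pieces.} Nonzero vectors from distinct $B_l$ are linearly independent, and so are those from distinct $A_k$. Each row and each column of the array $(c_{kl})$ thus has at most $d$ nonzero entries.

The tensors $c_k=P_k^{(1)}c$ and $\sum_lc_{kl}=P_k^{(1)}c'$ are symmetric elements of $A_k^{\otimes m}$. They agree when a sparse $x$ is applied to the last $m-1$ variables, since only $d+1$ time points are then involved. Sparse $x$ give all functionals on $A_k$, so $c_k=\sum_lc_{kl}$.

Interchanging $X$ and $Y$ gives $c'_l=\sum_kQ_l^{(1)}c_k=\sum_kc_{kl}$. Moreover $\sum_{k,l}\|c_{kl}\|\le dL\sum_l\|c'_l\|<\infty$. The double series may therefore be rearranged, and $c=c'$ in $L^2([0,1]^m)$.

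For every $f\in L^2[0,1]$, the variables $\langle X,f\rangle$ and $\langle Y,f\rangle$ now have the same cumulants. By A.4 they have exponential moments, so they have the same law. Hence $X=^dY$. \qed

\subsection{Proof of Theorem \ref{thm:aed}}

For $t\in[0,1]^K$, let $\varphi_X(t,u)=E\exp\{i\sum_ju_jX(t_j)\}$ and $\psi_X(v)=E\exp\{ivX(T)\}$, and define $\varphi_Y,\psi_Y$ in the same way. Let $\chi$ be the product of the characteristic functions of $e_1$ and $e_2$. Given the times $t$, the characteristic functions of the augmented measurements in the two samples differ by
\begin{equation}\label{eq:D}
D(t,u)=\Big\{\varphi_X(t,u)\prod_j\psi_Y(u_j)-\varphi_Y(t,u)\prod_j\psi_X(u_j)\Big\}\prod_j\chi(u_j).
\end{equation}
The characteristic functions of $\mathbf w_1$ and $\mathbf w_{n+1}$ therefore differ by
\[
\Delta(\omega,u)=\int e^{i\omega\cdot t}D(t,u)\,\bar g(t)\,dt,\qquad \bar g(t)=\prod_jg(t_j).
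\]
The Fourier formula for the energy distance \citep{SzR} states that, for a constant $c_K>0$,
\begin{equation}\label{eq:fourier}
\AED=c_K\int_{\R^{2K}}|\Delta(z)|^2\,|z|^{-2K-1}dz .
\end{equation}
If $X$ and $Y+\bar c$ have the same $K$-point marginals, then $D=0$ and $\AED=0$.

\emph{From $D$ to cumulants.} By A.2 and A.4, we can choose $\rho=\rho(K,L)\le1$ as follows. The functions $\varphi_X,\varphi_Y,\psi_X,\psi_Y$ are holomorphic and within $1/(10K)$ of $1$ for complex $|u_j|<\rho$. The function $\chi$ is equally close to $1$ on $(-\rho,\rho)$. Let $\delta$ be the supremum of $|D(t,u)|$ over all $t$ and all $u\in(-\rho,\rho)^K$. The function
\[
R(t,u)=\log\varphi_X(t,u)-\log\varphi_Y(t,u)-\sum_j\{\log\psi_X(u_j)-\log\psi_Y(u_j)\}
\]
is holomorphic in $u$ and uniformly bounded on the polydisc. By \eqref{eq:D}, $|R|\le C\delta$ at its real points.

We use the two-constants theorem \citep[Section 4.3]{Ransford} in the following form. If a holomorphic function on a disc is bounded by $1$, and by $\eta\le1$ on a diameter, then it is bounded by $\eta^{\theta_0}$ on the concentric disc of half the radius. Here $\theta_0>0$ is absolute. Applying this to one variable at a time gives $|R|\le C\delta^{\theta_1}$ for $|u_j|\le\rho/2$, where $\theta_1=\theta_0^K$. By Cauchy's estimates, the Taylor coefficients of $R$ of total degree $m\ge1$ are at most $C^m\delta^{\theta_1}$ in modulus.

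The coefficient of $u_1$ is $i\{EX(t_1)-EY(t_1)-\bar c\}$. The sum over $j$ does not contribute to a monomial $u^\nu$ that involves at least two variables. The coefficient of such a monomial is $i^{|\nu|}/\nu!$ times the difference of the cumulants in which $t_j$ is repeated $\nu_j$ times. Cumulants of order $m\ge2$ at a single time are covered by taking $t_1=t_2$. Thus
\begin{equation}\label{eq:cum}
|\kappa^X_m-\kappa_m^{Y+\bar c}|\le m!\,C^m\delta^{\theta_1}
\end{equation}
at all points with at most $K$ distinct coordinates.

If $\AED=0$, then $\Delta=0$. Since $\bar g>0$ and $D$ is continuous in $t$, we get $\delta=0$. Together with A.4, inequality \eqref{eq:cum} then proves (i).

\emph{From $\AED$ to $D$.} For (ii), it remains to bound $\delta$ by a constant times a positive power of $\AED$. We may assume that $0<\AED\le1$.

The function $\Delta$ is $C$-Lipschitz and bounded by $2$. Hence $|\Delta|\ge|\Delta(z)|/2$ on a ball of radius $c|\Delta(z)|\le1$ around $z$. By \eqref{eq:fourier},
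\[
|\Delta(z)|\le C(1+|z|)\,\zeta,\qquad \zeta=\AED^{1/(2K+2)}.
\]
Let $b\ge0$ be smooth, supported in $[-1,1]^K$ and at least $1$ on $[-1/2,1/2]^K$. For $0<h\le1$ and $u\in(-\rho,\rho)^K$, Fourier inversion gives
\[
\Big|\int b\Big(\frac{s-t}h\Big)D(s,u)\bar g(s)\,ds\Big|\le C\int h^K|\widehat b(h\omega)|\,|\Delta(\omega,u)|\,d\omega\le C\zeta/h .
\]
The weight $b((s-t)/h)\bar g(s)$ has total mass at least $ch^K$. On its support, $|D(s,u)-D(t,u)|\le Ch^\beta$ by \eqref{eq:holder}. Therefore $\delta\le Ch^\beta+C\zeta h^{-K-1}$. Taking $h=\zeta^{1/(K+1+\beta)}$ completes the proof. \qed

\subsection{Proofs of Theorem \ref{thm:perm} and Corollary \ref{cor:iff}}

The $\mathbf w_i$ are built from disjoint sets of subjects, so they are independent. Under $H_0$ we have $D=0$ in \eqref{eq:D}, so they are also identically distributed. The observed statistic and its $S-1$ permuted versions are then exchangeable, which gives $P(\widehat p\le\alpha)\le\alpha$. The statements about $\widehat c$ follow from Chebyshev's inequality, since $E\widehat c=\bar c$ and $\var(\widehat c)\le C/n$.

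Let $\Theta_i$ be the function $z\mapsto e^{iz\cdot\mathbf w_i}-1$, regarded as an element of $L^2(c_K|z|^{-2K-1}dz)$. By \eqref{eq:fourier}, which holds for any two laws with finite means, we have in this space
\[
\|\Theta_i\|^2=2|\mathbf w_i|,\qquad \AED_n=\|\bar\Theta\|^2,\qquad \AED=\|E\bar\Theta\|^2,
\]
where $\bar\Theta=n^{-1}\sum_is_i\Theta_i$. Independence gives $E\|\bar\Theta-E\bar\Theta\|^2\le C/n$. Hence $P(\AED_n<\AED/4)\le C/(n\,\AED)$.

After a uniform permutation, two distinct signs have correlation $-1/(2n-1)$. Therefore
\[
E\,\AED^{(l)}_n\le2n^{-2}\sum_iE\|\Theta_i\|^2\le C/n,
\]
and $P(\AED_n^{(l)}\ge\AED/4)\le C/(n\,\AED)$. Outside these $S$ events, $\widehat p=1/S\le\alpha$. This proves Theorem \ref{thm:perm}.

Let $K\ge K_d$, and let $X,Y\in\mathcal I_d$ differ in law. By Theorems \ref{thm:id}(i) and \ref{thm:aed}(i), either $\AED>0$ or $\bar c\ne0$. The power then tends to one by Theorem \ref{thm:perm}(ii). If $K<K_d$, take $X,Y$ from Theorem \ref{thm:id}(ii). The data have the same law under $(X,X)$ and under $(X,Y)$, so no test can separate the two. \qed

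\subsection{Proof of Theorem \ref{thm:stab}}

We write $\kappa_m(U)$ for the $m$th cumulant of a real variable $U$. If $|U|_j\le j$ for all $j$, then $\log Ee^{zU}$ is holomorphic and bounded on a disc of absolute radius, so $|\kappa_m(U)|\le(Cm)^m$.

Let $Z_0$ have a density proportional to $\{\sin(x/6)/x\}^6$. It has mean zero and a finite fourth moment, and its characteristic function vanishes outside $[-1,1]$. The next lemma is a moment comparison of a familiar type; compare \citet{WY}.

\begin{lemma}\label{lem:mom}
Let $r$ be a sufficiently large even integer. Let $U$ and $V$ have mean zero, equal variances and finite moments of all orders. Suppose that $|U|_m\le m^\gamma$ for all $m$, and that $|\kappa_m(U)-\kappa_m(V)|\le r^{-5r}$ for $3\le m\le r$. Then $\W(U,V)\le Cr^{\gamma-1}$.
\end{lemma}

\begin{proof}
A moment of order $m\le r$ is a sum of at most $r^r$ products of cumulants. Hence
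\[
|EU^m-EV^m|\le r^{r+1}(Cr)^rr^{-5r}\le r^{-2r},
\]
and in particular $EV^r\le2r^{\gamma r}$. Put $R=r^{1-\gamma}/e^2$. By Taylor's formula, for $|\omega|\le R$,
\[
|Ee^{i\omega U}-Ee^{i\omega V}|\le e^Rr^{-2r}+3R^rr^{\gamma r}/r!\le4e^{-r}.
\]
Take $Z_0$ independent of $U$ and $V$. Let $p_U$ and $p_V$ be the densities of $U+Z_0/R$ and $V+Z_0/R$. Their fourth moments are bounded, and Fourier inversion gives $\sup|p_U-p_V|\le Cre^{-r}$. By a coupling that leaves their common mass in place, their squared Wasserstein distance is at most
\[
2\int x^2|p_U-p_V|\,dx\le Cr^4e^{-r}+Cr^{-2},
\]
where the integral was split at $|x|=r$. Thus $\W(U,V)\le2|Z_0|_2/R+C/r$.
\end{proof}

Let $B\ge1$ be a constant to be chosen. Let $r$ be the largest even integer not exceeding $\log(1/\varepsilon)/\{B\log\log(1/\varepsilon)\}$, so that $\varepsilon\le r^{-Br}$. The letter $M$ will denote numbers of the form $r^{Cr}$, where $C$ may change from line to line but depends only on $C_0,L,\beta,\gamma,q$. Finitely many such numbers occur. We can therefore fix $B$ so that every requirement of the form $M\varepsilon\le1$ below is met. We then take $\varepsilon_0$ small enough for $r$ to be large. It suffices to prove that $\W(X,Y)\le Cr^{\gamma-1}$.

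Put $a_k=\|F_k\|$, $f_k=F_k/a_k$ and $U_k=a_k\xi_k$. Define $b_j,h_j,V_j$ in the same way for $Y$, so that
\[
X=G+\sum_kU_kf_k,\qquad Y=G'+\sum_jV_jh_j .
\]
By B.3 there are $f_k^*$ and $h_j^*$, of norm at most $L$, with $\langle f_l,f^*_k\rangle=\delta_{kl}$ and $\langle h_l,h_j^*\rangle=\delta_{jl}$. Set $A=2/(2-q)$ and $\tau=r^{-(5+A)r}$. Call a component \emph{active} if one of its cumulants of orders $3,\dots,r$ exceeds $\tau$ in modulus.

\emph{Step 1: every active component has a partner.} For $3\le m\le r$ and $s\in[0,1]$, put
\[
w_k=\kappa_m(U_k)f_k(s)^{m-3},\qquad w'_j=\kappa_m(V_j)h_j(s)^{m-3}.
\]
As $w_k=\kappa_m(\xi_k)a_k^3F_k(s)^{m-3}$, condition B.2 gives $\sum_k|w_k|^{2/3}\le M$. The same holds for the $w'_j$. The hypothesis of the theorem, at the points $(s,\dots,s,t_1,t_2,t_3)$, gives
\[
\Big\|\sum_kw_kf_k^{\otimes3}-\sum_jw'_jh_j^{\otimes3}\Big\|\le M\varepsilon .
\]
Integrate against $f_k^*$ and $h_j^*$ in two of the variables, or against $f_k^*$ in all three. This yields
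\begin{align}
\big\|w_k\langle f_k,h_j^*\rangle f_k-w'_j\langle h_j,f_k^*\rangle h_j\big\|&\le M\varepsilon,\label{eq:c2}\\
\Big|w_k-\sum_jw'_j\langle h_j,f_k^*\rangle^3\Big|&\le M\varepsilon.\label{eq:c3}
\end{align}

Let $U_k$ be active. Choose $m$ with $|\kappa_m(U_k)|>\tau$ and $s$ with $|f_k(s)|\ge1$, so that $|w_k|>\tau$. By \eqref{eq:c3},
\[
\frac\tau2\le\sum_j|w_j'|\,|\langle h_j,f_k^*\rangle|^3\le M\sup_j|w'_j\langle h_j,f_k^*\rangle|^{1/3}.
\]
Since $1/\tau$ is itself of the form $M$, some $j$ satisfies $|w'_j\langle h_j,f_k^*\rangle|\ge1/M$. By \eqref{eq:c2}, $h_j$ is then within $M\varepsilon$ of a multiple of $f_k$. Both are unit vectors, so
\begin{equation}\label{eq:match}
\min_\pm\|f_k\pm h_j\|\le\eta
\end{equation}
for a number $\eta=M\varepsilon$, which we now fix. The same argument applies to an active $V_j$.

Call $k$ and $j$ \emph{partners} if \eqref{eq:match} holds. For $k\ne l$ we have $\|f_k\pm f_l\|\ge1/L>2\eta$, and likewise for the $h_j$. Each index therefore has at most one partner. Changing the signs of $h_j$ and $V_j$ if necessary, we may assume that $\|f_k-h_j\|\le\eta$ for all partners.

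\emph{Step 2: partners have close cumulants.} For partners, both inner products in \eqref{eq:c2} are within $L\eta$ of $1$. Hence $|w_k-w'_j|\le M\varepsilon$ for all $m$ and $s$. The continuous function
\[
f_k^2-\tfrac12-(f_k-h_j)^2/(2\eta^2)
\]
has a nonnegative integral, so it is nonnegative at some $s$. At that point $|f_k(s)|\ge2^{-1/2}$ and $|h_j(s)/f_k(s)-1|\le\sqrt2\,\eta$. Divide $w_k-w'_j$ by $f_k(s)^{m-3}$, and use $|\kappa_m(V_j)|\le M$ and $r\eta\le1$. We obtain
\begin{equation}\label{eq:close}
|\kappa_m(U_k)-\kappa_m(V_j)|\le M\varepsilon\le\tau,\qquad3\le m\le r .
\end{equation}

\emph{Step 3: extracting a common part.} Partners may have different variances, because Gaussian variation can be moved into $G$ or $G'$. For partners $k,j$, let $S_k=S'_j$ be a copy of whichever of $U_k,V_j$ has the smaller variance. For indices without a partner, put $S_k=0$ or $S'_j=0$. Let $Z_k$ and $Z'_j$ be centered normal variables with variances $\var U_k-\var S_k$ and $\var V_j-\var S'_j$. Apart from the identifications $S_k=S'_j$, take all these variables independent of each other and of $G$ and $G'$. Define
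\[
\widetilde X=G+\sum_k(S_k+Z_k)f_k,\qquad \widetilde Y=G'+\sum_j(S'_j+Z'_j)h_j .
\]

The variables $U_k$ and $S_k+Z_k$ have the same mean and variance. Their cumulants of orders $3,\dots,r$ differ by at most $\tau$. This follows from \eqref{eq:close} if $k$ has a partner, and otherwise from the fact that $U_k$ is not active. If $a_k\ge r^{-A}$, we divide both variables by $a_k$ and apply Lemma \ref{lem:mom} to get
\[
\W(U_k,S_k+Z_k)\le Ca_kr^{\gamma-1}.
\]
If $a_k<r^{-A}$, we use the trivial bound $\W(U_k,S_k+Z_k)\le4a_k$.

Couple the components optimally and independently. The differences are centered, so the cross terms vanish even though the $f_k$ need not be orthogonal. Hence
\[
\W(X,\widetilde X)^2\le Cr^{2\gamma-2}\sum_ka_k^2+16\,r^{-A(2-q)}\sum_ka_k^q\le Cr^{2\gamma-2}.
\]
The same bound holds for $\W(Y,\widetilde Y)^2$.

\emph{Step 4: comparing the Gaussian parts.} Put $\Gamma=G+\sum_kZ_kf_k$ and $\Gamma'=G'+\sum_jZ'_jh_j$. The remaining parts of $\widetilde X$ and $\widetilde Y$ differ by $\sum S_k(f_k-h_j)$, where the sum is over partners. Its mean squared norm is at most $C\eta^2$. Therefore $\W(\widetilde X,\widetilde Y)\le\W(\Gamma,\Gamma')+C\eta$.

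The processes $\widetilde X,\widetilde Y$ have the means and covariances of $X,Y$. So the means of $\Gamma$ and $\Gamma'$ differ by at most $M\varepsilon$ in $L^2$. Their covariances differ in Hilbert--Schmidt norm by at most
\[
M\varepsilon+\sum\var(S_k)\,\|f_k^{\otimes2}-h_j^{\otimes2}\|\le M\varepsilon .
\]
Moreover, $\Gamma$ satisfies \eqref{eq:holder}, because $\widetilde X$ does and $\widetilde X-\Gamma$ is centered and independent of $\Gamma$. The same is true of $\Gamma'$.

Let $\Pi$ be the orthogonal projection onto step functions on $J=\lceil r^{1/\beta}\rceil$ equal intervals. Then $E\|\Gamma-\Pi\Gamma\|^2\le L^2r^{-2}$, and likewise for $\Gamma'$. Let $\Sigma,\Sigma'$ be the covariance matrices of $\Pi\Gamma,\Pi\Gamma'$ in an orthonormal basis. The inequality of \citet{PS} states that $\|\Sigma^{1/2}-\Sigma'^{1/2}\|_{\rm HS}^2\le\|\Sigma-\Sigma'\|_{\rm tr}$. Generating both vectors from one standard normal vector, we get
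\[
\W(\Pi\Gamma,\Pi\Gamma')^2\le(M\varepsilon)^2+\sqrt J\,\|\Sigma-\Sigma'\|_{\rm HS}\le M\varepsilon\le r^{-2}.
\]
Thus $\W(\widetilde X,\widetilde Y)\le C/r$. Together with Step 3, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:rate}}

\emph{Part (i).} Suppose that $\AED<n^{-1/2}$ and $|\bar c|<2n^{-1/4}$. By Theorem \ref{thm:aed}(ii), the hypothesis of Theorem \ref{thm:stab} holds with $\varepsilon=n^{-\min(\theta/2,1/4)}$ and a larger $C_0$. Hence $\W(X,Y)<C_1\rho_n$ for a suitable $C_1$ and all large $n$. Every model with $\W(X,Y)\ge C_1\rho_n$ therefore has $\AED\ge n^{-1/2}$ or $|\bar c|\ge2n^{-1/4}$. By Theorem \ref{thm:perm}(ii), its type II error is at most $CSn^{-1/2}$.

\emph{Part (ii).} Let $\sigma_1,\dots,\sigma_r$ be independent random signs, with $r\ge2$. Let $\xi^\pm$ have the law of $\frac12r^{\gamma-1}\sum_i\sigma_i$ conditional on $\prod_i\sigma_i=\pm1$. Under either condition, any $r-1$ of the signs are independent and uniform. So $\xi^+$ and $\xi^-$ are centered and have the same moments up to order $r-1$. By Khintchine's inequality and $\gamma\le1/2$,
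\[
|\xi^\pm|_m\le r^{\gamma-1}\min(\sqrt{mr},r)\le m^\gamma .
\]
The product of the signs determines their sum modulo $4$. The two supports are therefore at distance $r^{\gamma-1}$ from each other.

Define the constant curves $X^\pm(t)=c_0\xi^\pm$. For a small absolute constant $c_0\le1$, they satisfy A.4 and Assumption \ref{ass:2}. We have $\W(X^+,X^-)\ge c_0r^{\gamma-1}$.

Let the errors in both samples be distributed as $Z_0/\lambda$, where $\lambda=|Z_0|_2$, and let $\pi$ be their density. Its Fourier transform is supported in $[-\lambda,\lambda]$. Bernstein's inequality in $L^1$ thus gives $\|\pi^{(j)}\|_{L^1}\le\lambda^j$.

Let $K'$ bound the number of measurements per subject. Given that a curve equals the constant $x$, its $K'$ measurements have density $p_x(z)=\prod_j\pi(z_j-x)$, whatever the times are. Leibniz's rule gives $\|\partial_x^rp_x\|_{L^1}\le(K'\lambda)^r$. In the Taylor expansion of $p_x$ at $x=0$, the terms of order below $r$ have the same expectation under the two laws. Hence
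\[
\|Ep_{c_0\xi^+}-Ep_{c_0\xi^-}\|_{L^1}\le\frac{2(K'\lambda)^rr^{\gamma r}}{r!}\le2(eK'\lambda r^{\gamma-1})^r .
\]
For $r=\lceil4\log n/\log\log n\rceil$, this is at most $n^{-2+o(1)}$. With $O(n)$ subjects, the laws of the data under $(X^+,X^+)$ and $(X^+,X^-)$ are therefore at total variation distance $o(1)$. Since $c_0r^{\gamma-1}\ge c_1\rho_n$, the lower bound follows.

For $N(0,1)$ errors, the Hermite formula and the Cauchy--Schwarz inequality give $\|\partial_x^rp_x\|_{L^1}\le(K')^{r/2}\sqrt{r!}$. The displayed bound becomes $2(eK'r^{2\gamma-1})^{r/2}$. If $\gamma<1/2$, take $r=\lceil4(1-2\gamma)^{-1}\log n/\log\log n\rceil$ and conclude as before. \qed

\end{document}
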